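\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Db}{\overline{D}}
\newcommand{\te}{\tau_{\varepsilon}}

\title{The welfare effect of overreaction:\\ a short proof with sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizzarri and d'Arienzo (2024) show that a little overreaction to information helps or harms a market according to whether Bayesian traders underuse or overuse their private signals, and that an extreme bias is harmful at the margin. We give a short, self-contained proof. The bias and the welfare loss are both polynomials in the weight that traders put on their private signal, and all the claims can be read off one derivative. The proof also gives explicit thresholds, which are sharp. In particular, once the diagnostic parameter reaches $1/2$, more overreaction lowers welfare in every economy of the model. The same formulas give the sign of the effect of a small transaction tax.
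\end{abstract}

\section*{Introduction}

A price allocates an asset and also tells traders what others know. Traders ignore their influence on both functions, so even Bayesians generally give their private signals the wrong weight from a social point of view \citep{vives}. A bias in updating may therefore correct the market or make it worse. \citet{bd}, henceforth BD, determine which happens when traders have diagnostic expectations with parameter $\theta$. Their main result, Proposition~3, has two parts.\footnote{Numbering and comparisons refer to the version arXiv:2403.08532.} At $\theta=0$, the welfare loss rises with $\theta$ exactly when the Bayesian loading on private information exceeds the efficient one. Moreover, the loss rises for all $\theta$ above some threshold and falls for all $\theta$ below another. How much analysis does this result require?

The proof in BD conditions on the price to split the loss into a Bayesian part and a diagnostic part, both rational functions of an implicitly defined loading. It differentiates the loading implicitly, finds its limits at the two ends of the range of $\theta$, and follows three partial derivatives to those ends. For the sign at $\theta=0$ it quotes the analysis of the Bayesian loss in \citet{vives}.

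We avoid these steps by two choices. First, we take the weight $x$ on the private signal as the independent variable, so that $\theta$ is an explicit cubic in $x$. Second, we split the loss over the three independent shocks of the model, without conditioning on the price. The loss is then a polynomial in $x$, and its derivative takes two lines to compute. The claim at $\theta=0$ follows by substitution, and both thresholds follow from one inequality. No limit is taken, and no result of BD or of Vives is assumed.

The argument also yields more than the original statement. The thresholds can be taken to be $1/2$ and $-\beta/(\beta+\gamma)$, where $\beta$ is the slope of inverse supply and $\gamma$ is the traders' transaction cost. Neither can be improved without using the precisions of the shocks. In a separate step, not needed for the main result, we recover the conclusions of BD on small taxes and subsidies.

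This paper draws on two lines of work. The first concerns the social value of information. The market, its cubic equilibrium condition and its efficiency benchmark come from \citet{vives}, as does the comparison of market and efficient loadings that we reprove in Lemma~\ref{bench}. Separating aggregate from cross-sectional losses goes back to \citet{ap}. The second concerns biased beliefs. Diagnostic expectations are due to \citet{bgs}, and \citet{bgks} combine them with learning from prices. \citet{bw} showed earlier that overconfident agents can benefit others by revealing information. The model and the qualitative results below belong to BD, whose proof is the only earlier one we know. Our contribution is the shorter argument and the explicit formulas and thresholds it produces.

Section~\ref{model} sets out the market and Section~\ref{eq} solves it. Section~\ref{effect} states the welfare results, and Section~\ref{concl} closes. Proofs are collected in the Appendix, where \ref{pf1}--\ref{pf4} make up the entire proof of the main result.

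\section{The model}\label{model}

The setting is that of BD. The constants $\beta,\gamma,\tau_0,\te,\tau_S$ are positive, and $\mu_S$ is real.

\paragraph{Informed agents}
An asset has value $V\sim\mathcal N(0,\tau_0^{-1})$. Trader $i\in[0,1]$ sees $s_i=V+\varepsilon_i$, with $\varepsilon_i\sim\mathcal N(0,\te^{-1})$, and earns $(V-p)D_i-\frac{\gamma}{2}D_i^2$ from buying $D_i$ units at price $p$. We write $\Db=\int D_i\,\dd i$ and adopt the usual convention $\int\varepsilon_i\,\dd i=0$.

\paragraph{Diagnostic expectations}
Traders multiply the Bayesian revision of their mean belief by $1+\theta$, where $\theta>-1$. Since the prior mean is zero, the mean belief of trader $i$ is
\[
m_i=(1+\theta)\,\EE(V\mid s_i,p).
\]
Positive $\theta$ is overreaction and negative $\theta$ is underreaction. The average belief is $m=\int m_i\,\dd i$.

\paragraph{Liquidity suppliers}
Inverse supply is $p=-\mu_S-S+\beta\Db$, with $S\sim\mathcal N(0,\tau_S^{-1})$. The shocks $V$, $S$ and $\varepsilon_i$ are independent.

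\paragraph{Equilibrium}
A linear equilibrium consists of a price $p=A+BV-CS$ and demand schedules that are optimal under the traders' beliefs and clear the market. That is,
\begin{equation}\label{eqm}
\gamma D_i=m_i-p,\qquad \beta\Db=p+\mu_S+S .
\end{equation}

\paragraph{The welfare measure}
Welfare is the expectation, under the true distribution, of total surplus
\[
\Big(\mu_S+S-\frac\beta2\Db\Big)\Db+\int\Big(VD_i-\frac\gamma2D_i^2\Big)\dd i .
\]
Put $K=\beta+\gamma$ and $D^o=(V+\mu_S+S)/K$. Since $\int D_i^2\,\dd i=\Db^2+\int(D_i-\Db)^2\dd i$, surplus equals
\[
\frac K2(D^o)^2-\frac K2(D^o-\Db)^2-\frac\gamma2\int(D_i-\Db)^2\dd i .
\]
So the first best is $D_i=D^o$, and the welfare loss relative to it is
\begin{equation}\label{loss}
WL=\frac K2\,\EE(D^o-\Db)^2+\frac\gamma2\,\EE\int(D_i-\Db)^2\dd i .
\end{equation}

\section{Equilibrium characterization}\label{eq}

Let $\alpha$ be the coefficient of $s_i$ in the demand schedule, called the \emph{loading on private information}. We use the notation
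\[
r=\frac{\tau_0}{\te},\qquad b=\frac\beta\gamma,\qquad c=\frac{b^2\tau_S}{\te},\qquad x=\gamma\alpha,\qquad y=cx^2 .
\]
The first three are constants. In equilibrium, $x$ is the weight of $s_i$ in the belief $m_i$, and $y$ is the precision of the price relative to that of a private signal.

\begin{prop}\label{equil}
For each $\theta>-1$ there is exactly one linear equilibrium. In it, $x$ is the unique positive solution of
\begin{equation}\label{cubic}
1+\theta=x(1+r+y),
\end{equation}
and
\begin{equation}\label{alloc}
m=x(1+y)V-\frac yb\,S,\qquad K\Db=m+\mu_S+S,\qquad D_i-\Db=\alpha\varepsilon_i .
\end{equation}
\end{prop}

Equation \eqref{cubic} gives $\theta$ as a polynomial in $x$, with $\dd\theta/\dd x=1+r+3y>0$. As $x$ runs over $(0,\infty)$, $\theta$ runs over $(-1,\infty)$. We can therefore do comparative statics in $x$ and never solve the cubic.

\section{The effect of overreaction}\label{effect}

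\subsection{The Bayesian benchmark}

Let $a^*$ be the value of $\alpha$ at $\theta=0$. The efficient (team) loading $a^T$ is defined, as in BD, to be the positive solution of
\begin{equation}\label{team}
a=\frac{\te}{\gamma(\tau(a)+\te)+\beta\tau(a)-\Delta(a)},
\end{equation}
where
\[
\tau(a)=\tau_0+\beta^2\tau_Sa^2,\qquad \Delta(a)=\frac{(1-\gamma a)^2\beta^2\tau_S\te}{\gamma\tau(a)} .
\]
The pecuniary externality is said to prevail if $a^*>a^T$, and the learning externality if $a^*<a^T$.

\begin{lemma}\label{bench}
Equation \eqref{team} has exactly one positive solution. At $\theta=0$, $b-y$ has the sign of $a^*-a^T$.
\end{lemma}

Thus Bayesians overuse private information exactly when the price is not too informative. At $\theta=0$, the condition $y<b$ says that $x<\sqrt{b/c}$, which by \eqref{cubic} means $c<b(1+r+b)^2$. In terms of primitives,
\begin{equation}\label{prim}
a^*>a^T\iff \beta\gamma\tau_S\te<(\gamma\tau_0+K\te)^2 .
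\end{equation}

\subsection{Welfare decomposition}

By \eqref{alloc}, $K(D^o-\Db)=V-m$. The aggregate loss is therefore proportional to the mean squared error of the average belief, which we can read directly from \eqref{alloc}.

\begin{lemma}\label{decomp}
In equilibrium,
\begin{equation}\label{poly}
2K\tau_0\,WL=(1-x-xy)^2+rx^2y+r(1+b)x^2 .
\end{equation}
\end{lemma}

Each term belongs to one shock. The first arises because the average belief does not move one for one with $V$. The second is supply noise that traders mistake for news, and the third is the dispersion caused by errors in private signals. The bias enters only through $x$.

\subsection{Welfare effect}

The main result follows. It contains Proposition~3 of BD, with the thresholds $\theta^*=1/2$ and $\theta_*=-\beta/(\beta+\gamma)$.

\begin{prop}\label{main}
For every $\theta>-1$,
\begin{equation}\label{key}
K\tau_0(1+r+3y)\,\frac{\dd WL}{\dd\theta}=\theta(1+3y)+rx(b-y).
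\end{equation}
Consequently:
\begin{enumerate}
\item at $\theta=0$, $\dd WL/\dd\theta$ has the sign of $a^*-a^T$;
\item if $\theta\ge 1/2$, then $\dd WL/\dd\theta>0$;
\item if $\theta\le-\beta/(\beta+\gamma)$, then $\dd WL/\dd\theta<0$.
\end{enumerate}
\end{prop}

The first term on the right of \eqref{key} is the cost of holding wrong beliefs, and it has the sign of $\theta$. The second is the net externality, which is all that remains at $\theta=0$. Because $rx<1+\theta$, the first term dominates once the bias is strong enough in either direction.

\paragraph{The thresholds are sharp}
Call the right side of \eqref{key} $G$, and fix $\theta$, $\beta$ and $\gamma$. Any pair $r,y>0$ arises in some economy: define $x$ by \eqref{cubic} and choose $\tau_S$ so that $c=y/x^2$. If $r\to\infty$ with $y$ fixed, then $rx\to1+\theta$, so
\[
G\to\theta+b(1+\theta)+y(2\theta-1).
\]
When $\theta<1/2$, this limit is negative for large $y$. When $\theta>-\beta/(\beta+\gamma)$, it is positive for small $y$. So neither range in Proposition~\ref{main} can be enlarged for all precisions at once.

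\paragraph{Two thresholds are needed}
In the numerical examples of BD the loss has a single turning point, but this is not general. Take $\gamma=\tau_0=\te=1$, $\beta=400$ and $\tau_S=1/16$, so that $c=10^4$. At $x=0.01$ we have $\theta=-0.97$ and $G=0.11$. At $x=0.02$ we have $\theta=-0.88$ and $G=-3.52$. The loss rises and later falls, so here $\theta^*=\theta_*$ is impossible.

\subsection{Policy}

Now let each informed trader pay a tax $\frac\delta2D_i^2$, and let suppliers pay $\lambda\frac\delta2\Db^2$. BD treat both $\lambda=1$ and $\lambda=0$. A negative $\delta$ is a subsidy, and revenue is returned as a lump sum. The equilibrium is that of Proposition~\ref{equil} with $(\gamma+\delta,\beta+\lambda\delta)$ in place of $(\gamma,\beta)$. The loss is still \eqref{loss}, with the original $\beta$ and $\gamma$.

\begin{prop}\label{tax}
Let $\lambda\in\{0,1\}$, and evaluate $x$ and $y$ at $\delta=0$. Then
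\begin{equation}\label{taxkey}
\frac{\gamma K\te}{x}\,\frac{\dd WL}{\dd\delta}\Big|_{\delta=0}
=\Big(1-\frac\lambda b\Big)\frac{y(1-\theta)-b(1+\theta)}{1+r+3y}-\frac{(1+\lambda)\,\theta\,(1+y)}{r(1+b)} .
\end{equation}
This derivative:
\begin{enumerate}
\item is negative for all large $\theta$, so a small tax raises welfare;
\item is positive for all $\theta$ close to $-1$, so a small subsidy raises welfare;
\item has the sign of $(\beta-\lambda\gamma)(a^T-a^*)$ at $\theta=0$.
\end{enumerate}
\end{prop}

These are the sign conclusions of Propositions~5 and~6 of BD. With Bayesian traders, a tax on the informed alone helps to first order exactly when $a^*>a^T$. For a tax on both sides, part~3 and \eqref{prim} show that either sign can occur, and they identify which one does.\footnote{For $\lambda=1$, $\theta=0$ and $a^*=a^T$, BD state that the derivative is positive if and only if $\alpha\beta\tau_S(\alpha K-1)+\tau_0>0$. At $\theta=0$, substituting $\alpha\beta\tau_S=\te y/(bx)$ and $1/x=1+r+y$ turns this expression into $\te(r+y)(b-y)/b$. It vanishes when $a^*=a^T$, and by part~3 so does the derivative. The equivalence thus holds because neither inequality does.}

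\section{Conclusion}\label{concl}

Once equilibria are indexed by the weight on the private signal, the welfare analysis of overreaction in this market reduces to the identity \eqref{key}. It gives the theorem of BD together with a bound that does not depend on the parameters: the socially best value of $\theta$ always lies below $1/2$. The argument uses the quadratic Gaussian structure throughout, and we do not know whether a similar bound holds outside it.

\appendix
\section*{Appendix}
\section{Proofs}

\subsection{Proof of Proposition \ref{equil}}\label{pf1}

Consider a linear equilibrium. If $C=0$, then $p$, $m$ and $\Db$ depend on $V$ alone, and \eqref{eqm} makes $S$ a function of $V$, which is impossible. So observing $p$ amounts to observing $w=\kappa V-S$, where $\kappa=B/C$. Gaussian updating gives
\begin{equation}\label{belief}
m_i=x\Big(s_i+\frac{\kappa\tau_S}{\te}\,w\Big),\qquad x=\frac{(1+\theta)\te}{\te+\tau_0+\kappa^2\tau_S}>0,
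\end{equation}
and $x=\gamma\alpha$ by \eqref{eqm}. Eliminating $\Db$ from \eqref{eqm} gives $(1+b)p+\mu_S=bm-S$, that is,
\[
(1+b)p+\mu_S=(bxV-S)+\frac{bx\kappa\tau_S}{\te}\,w .
\]
Since $p$ is affine in $w=\kappa V-S$, so is $bxV-S$, and this forces $\kappa=bx$. Hence $\kappa^2\tau_S/\te=y$. The formula for $x$ in \eqref{belief} becomes \eqref{cubic}, and
\[
m=xV+\frac yb\,w,\qquad (1+b)p+\mu_S=(1+y)w,\qquad w=bxV-S .
\]

The right side of \eqref{cubic} increases strictly from $0$ to $\infty$ with $x$, so there is exactly one positive root. Conversely, at this root the price just displayed reveals $w$. Beliefs are then \eqref{belief}, and the same equations show that optimal demands clear the market.\footnote{The coefficients $B$ and $C$ printed in Proposition~1 of BD differ from those obtained here by a common factor. The ratio $B/C=\beta\alpha$ and the welfare loss are the same.}

The displayed formula for $m$ is the first identity in \eqref{alloc}. For the second, add $\gamma\Db=m-p$ to $\beta\Db=p+\mu_S+S$. The third follows from $\gamma(D_i-\Db)=m_i-m=x\varepsilon_i$. \qed

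\subsection{Proof of Lemma \ref{bench}}\label{pf2}

For $a>0$, put $u=\gamma a$ and $q=\tau(a)/\te=r+cu^2$. Clearing the denominator in \eqref{team} gives
\[
u\Big[1+(1+b)q-\frac{c(1-u)^2}{q}\Big]=1 .
\]
After division by $uq$, this reads $1+b=R(u)$, where
\[
R(u)=\frac{1-u}{uq}+\frac{c(1-u)^2}{q^2}=\frac{(1-u)(c+r/u)}{q^2}.
\]
The second form shows that $R$ decreases strictly from $\infty$ to $0$ on $(0,1]$ and is negative for $u>1$. So there is exactly one positive solution $a^T$, and $1+b-R(\gamma a)$ has the sign of $a-a^T$.

At $\theta=0$ and $u=x=\gamma a^*$, equation \eqref{cubic} says that $1-u=uq$. The first form of $R$ then gives $R(x)=1+y$, so $1+b-R(\gamma a^*)=b-y$. \qed

\subsection{Proof of Lemma \ref{decomp}}\label{pf3}

By \eqref{alloc}, $K(D^o-\Db)=V-m=(1-x-xy)V+(y/b)S$. The two shocks are independent and $(y/b)^2/\tau_S=x^2y/\te$, so \eqref{loss} becomes
\[
2K\,WL=\EE(V-m)^2+\frac{K\gamma\alpha^2}{\te}
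=\frac{(1-x-xy)^2}{\tau_0}+\frac{x^2y}{\te}+\frac{(1+b)x^2}{\te}.
\]
Multiply by $\tau_0$. \qed

\subsection{Proof of Proposition \ref{main}}\label{pf4}

Differentiate \eqref{poly}, recalling that $y=cx^2$, and then substitute $1-x-xy=rx-\theta$ from \eqref{cubic}:
\begin{align*}
K\tau_0\,\frac{\dd WL}{\dd x}&=-(1-x-xy)(1+3y)+rx(1+b+2y)\\
&=\theta(1+3y)+rx(b-y).
\end{align*}
Since $\dd\theta/\dd x=1+r+3y$, this is \eqref{key}. At $\theta=0$ the right side is $rx(b-y)$, so Lemma~\ref{bench} gives part~1.

For parts 2 and 3, write the right side as
\[
(\theta+brx)+y(3\theta-rx),
\]
and note that $0<rx<1+\theta$ by \eqref{cubic}. If $\theta\ge1/2$, then $rx<1+\theta\le3\theta$, so both brackets are positive. If $\theta\le-\beta/(\beta+\gamma)=-b/(1+b)$, then $brx<b(1+\theta)\le-\theta$, so both are negative. \qed

\subsection{Proof of Proposition \ref{tax}}

A dot denotes $\gamma\,\dd/\dd\delta$ at $\delta=0$, with $\theta$ fixed. In the taxed economy,
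\[
x=(\gamma+\delta)\alpha,\qquad c=\Big(\frac{\beta+\lambda\delta}{\gamma+\delta}\Big)^2\frac{\tau_S}{\te},\qquad \big(K+(1+\lambda)\delta\big)\Db=m+\mu_S+S .
\]
Differentiating these relations and \eqref{cubic} gives
\[
\gamma\dot\alpha=\dot x-x,\qquad
\dot x=\Big(1-\frac\lambda b\Big)\frac{2xy}{1+r+3y},\qquad
K\dot{\Db}=\dot m-\frac{1+\lambda}{1+b}(m+\mu_S+S).
\]
At $\delta=0$ we have $K(D^o-\Db)=V-m$, which has mean zero. So differentiating \eqref{loss} gives
\begin{equation}\label{dot}
K\,\dot{WL}=-\EE[(V-m)\dot m]+\frac{1+\lambda}{1+b}\,\EE[(V-m)(m+S)]+\frac{(1+b)\,x(\dot x-x)}{\te}.
\end{equation}
From $V-m=(rx-\theta)V+(y/b)S$ and \eqref{cubic} we obtain
\begin{align*}
\te\,\EE(V-m)^2&=\frac{(rx-\theta)^2}{r}+x^2y=\frac{\theta^2}{r}+x(1-\theta-x),\\
\te\,\EE[(V-m)(m+S)]&=\frac{(rx-\theta)\,x(1+y)}{r}+x^2(b-y)=(1+b)x^2-\frac{\theta x(1+y)}{r}.
\end{align*}
The first line also holds in the taxed economy. Differentiating it gives $-\te\,\EE[(V-m)\dot m]=\frac12(1-\theta-2x)\dot x$. Thus \eqref{dot} becomes
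\[
K\te\,\dot{WL}=\Big(\frac{1-\theta}{2}+bx\Big)\dot x-(b-\lambda)x^2-\frac{(1+\lambda)\,\theta x(1+y)}{r(1+b)} .
\]
Inserting $\dot x$ and using \eqref{cubic} once more yields \eqref{taxkey}.

As $\theta\to\infty$, we have $y\to\infty$. After division by $\theta$, the first term on the right of \eqref{taxkey} stays bounded, while the second, with its minus sign, tends to $-\infty$. This proves part~1. As $\theta\to-1$, we have $y\to0$, and the right side tends to $(1+\lambda)/(r(1+b))>0$. This proves part~2. At $\theta=0$ the right side is $(1-\lambda/b)(y-b)/(1+r+3y)$, and Lemma~\ref{bench} gives part~3. \qed

\end{document}
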